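\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\title[Reconstruction for $\mathbb{P}^2$-stacks]{A short reconstruction of the Gromov-Witten invariants of \boldmath $\mathbb{P}^2$-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{algorithm}[equation]{Algorithm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eK}{\mathscr{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\pd}{\mathbb{P}^2_{D,2}}

\begin{document}

\begin{abstract}
Cadman determined all genus $0$ Gromov-Witten invariants of $\pd$, the square root stack of the plane along a smooth curve $D$, by explicit recursions. We give a shorter proof, valid for every $D$. It uses three associativity relations and one curve count, that of the line through two points. In each degree, one relation removes all but one of the point conditions on $D$, and the problem comes down to a triangular system in at most six unknowns.
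\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Cadman's theorem \cite{Ca2} that explicit recursions, started from a few initial values, compute every genus $0$ Gromov-Witten invariant of $\pd$. Here $D$ is a smooth plane curve of any degree $\delta\ge 1$. The first reconstruction theorem of Kontsevich and Manin \cite{KM} does not cover this case, since the hyperplane class does not generate the twisted classes. Rose's version for stacks \cite{Ro} has a positivity hypothesis which fails for $\delta\ge 6$. Root stacks are now also accessible through general determination theorems \cite{TY,CDW} and a mirror theorem \cite{FTY}. These rest on much heavier methods, and we do not use them.

The invariants that matter are the numbers $I_d(a,b,c)$. They virtually count rational curves of degree $d$ through $a$ points of the plane which have odd contact with $D$ at $b$ free marked points and $c$ fixed points, and even contact elsewhere. Our main result, Algorithm \ref{alg}, computes all of them from the single value
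$$I_1(2,\delta,0)=\delta!.$$
One initial value is necessary, because multiplying each degree $d$ invariant by the $d$th power of a constant preserves associativity.

An associativity relation is labelled by four basis classes. Let $1$ stand for a line, $2$ for a point of $\bP^2$, $3$ for the twisted fundamental class of $D$, and $4$ for a twisted point of $D$. Cadman uses the relations $(1122)$, $(1133)$, $(3344)$ and $(1344)$. The leading coefficient of the third vanishes on a line in the $(b,c)$ plane, where the fourth has to take over. Neither of these two applies when $c=1$, and a second moduli space is analyzed to find $I_1(1,\delta-1,1)$. Termination is proved by bounding lattice paths with five kinds of steps.

We replace the last two relations by the one relation $(1134)$. Its leading coefficient is $d\delta$, so it reduces every invariant to those with $c\le 1$, with no exceptional case. It also combines with $(1133)$ to give a recursion for $c=1$ whose leading coefficient is a positive multiple of $d\delta+b+1$. This makes the second count unnecessary, and leaves a triangular system of size at most six in each degree. The remaining count needs only one fiber of one evaluation map, so no comparison between moduli of twisted and ordinary stable maps is required. We save further space, in a routine way, by taking the dimension formula and the unit axiom in their general form from \cite{AGV}.

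Several ideas are borrowed. The relation $(1122)$ is the one behind Kontsevich's formula \cite{KM}. From \cite{Ca2} we take the use of $(1133)$, the way of isolating and evaluating the four-point invariant of degree $0$, and the count of twisted points which excludes reducible curves in degree $1$. All of this is proved here, and no result of \cite{Ca2} is assumed. Other relations with two hyperplane classes and two twisted classes were used by Cadman and Chen for higher roots of a cubic \cite{CC}.

Section \ref{sec:maps} states the general facts we need. Section \ref{sec:comp} treats degree $0$ and the initial value. Section \ref{sec:quantum} derives the recursions and the algorithm, and ends by recovering Cadman's algorithm in its original form.
\smallskip

\noindent{\bf Notation and conventions}

We work over $\bC$, with rational cohomology, and all curves have genus $0$. Twisted curves are balanced, and their marked gerbes are not given sections. Our basis and normalization agree with those of \cite{Ca2}.

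\section{Stable maps to \boldmath $\pd$}
\label{sec:maps}

\subsection{The square root construction}

A morphism $S\to\pd$ consists of a morphism $g:S\to\bP^2$, a line bundle $M$ on $S$ with a section $\tau$, and an isomorphism $M^2\cong g^*\sO(D)$ taking $\tau^2$ to the equation of $D$ (\cite{Ca1}, \cite[Appendix B]{AGV}). The projection $\pi:\pd\to\bP^2$ is an isomorphism off $D$. Along $D$ it has the \'etale local form
$$[\bA^2/\mu_2]\to\bA^2,\qquad (u,v)\mapsto(u^2,v),$$
where $\mu_2$ changes the sign of $u$. So there is one twisted sector, of age $1/2$, and the Riemann-Hurwitz formula gives $c_1(\pd)=(3-\delta/2)\,\pi^*c_1(\sO(1))$.

The coarse space of the inertia stack is $\bP^2\sqcup D$. Its even cohomology, which is also its group of numerical classes, has basis $T_0,\ldots,T_4$. Here $T_0,T_1,T_2$ are the unit, line and point classes of $\bP^2$, and $T_3,T_4$ are the unit and point classes of $D$. The orbifold pairing is $(\alpha,\beta)=\int_{\bP^2}\alpha\beta+\frac12\int_D\alpha\beta$. The nonzero entries of its inverse matrix are
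$$g^{02}=g^{11}=g^{20}=1,\qquad g^{34}=g^{43}=2.$$

\subsection{Gromov-Witten invariants}
\label{sec:axioms}

A twisted stable map is a representable morphism $\fC\to\pd$ from a marked twisted curve whose coarse map is stable. The curve $\fC$ is twisted only at nodes and markings, and representability forces the order of twisting to be $2$. Such maps of degree $d$ with $n$ markings form a proper Deligne-Mumford stack \cite[1.4.1]{AV}. Its evaluation maps $e_i$ go to $\bP^2$ at untwisted markings and to $D$ at twisted ones. We write $I_d(\alpha_1\cdots\alpha_n)$ for the integral of $\prod e_i^*\alpha_i$ over the virtual fundamental class.

Apart from associativity, we use the following facts. They are instances of results valid for every smooth proper Deligne-Mumford stack with projective coarse space \cite[\S\S 4.5, 7, 8]{AGV}.
\begin{enumerate}
\item[(i)] The virtual class comes from a perfect obstruction theory. The expected dimension is the degree of $c_1$ on the curve, plus the dimension of the target, plus $n-3$, minus the sum of the ages of the markings. With $m$ twisted markings, this is
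$$(3-\delta/2)d-1+n-m/2.$$
\item[(ii)] We have $I_0(T_0\alpha\beta)=(\alpha,\beta)$. If $d>0$ or $n\ge 3$, then
$$I_d(T_0\alpha_1\cdots\alpha_n)=0,\qquad I_d(T_1\alpha_1\cdots\alpha_n)=d\,I_d(\alpha_1\cdots\alpha_n).$$
\end{enumerate}

For $\vec n=(a,b,c)$, put $T^{\vec n}=T_2^aT_3^bT_4^c$ and $I_d(a,b,c)=I_d(T^{\vec n})$. This is understood to be $0$ if an entry is negative. By (ii), these numbers give all invariants of positive degree. Equating $2a+c$ with the expected dimension shows that $I_d(a,b,c)=0$ unless
\begin{equation}\label{eq:dim}
b=2a+c+2+(\delta-6)d.
\end{equation}

\section{Some invariants of \boldmath $\pd$}
\label{sec:comp}

\subsection{Degree 0 invariants}

\begin{lemma}\label{deg0}
Set $\lambda=I_0(T_3^3T_4)$. The other nonzero degree $0$ invariants of basis classes are
$$I_0(T_0^2T_2)=I_0(T_0T_1^2)=1,\qquad I_0(T_0T_3T_4)=\tfrac12,\qquad I_0(T_1T_3^2)=\tfrac{\delta}{2}.$$
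\end{lemma}

\begin{proof}
All markings of a degree $0$ map have the same image $x\in\bP^2$, so the hyperplane class $h$ can be moved from one marking to another. Hence $I_0(T_1\alpha\beta)=(h\cup\alpha,\beta)$, where $h\cup T_3=\delta T_4$. Together with (ii), this gives the invariants containing $T_0$ or $T_1$.

Suppose that $I_0(a,b,c)\ne0$. Then $b=2a+c+2>0$, so $x\in D$. Representing $T_2$ by a point off $D$ shows that $a=0$. Representing the copies of $T_4$ by distinct points shows that $c\le1$. There are at least three markings, so $(a,b,c)=(0,3,1)$.
\end{proof}

\subsection{A degree 1 invariant}

\begin{prop}\label{seed}
$I_1(2,\delta,0)=\delta!$.
\end{prop}

\begin{proof}
Let $\eK$ be the stack of degree $1$ maps with two untwisted markings followed by $\delta$ twisted ones. Its expected dimension is $4$. Choose distinct points $p_1,p_2\notin D$ spanning a line $\ell$ transverse to $D$. We study the fiber of $e=(e_1,e_2):\eK\to\bP^2\times\bP^2$ over $(p_1,p_2)$.

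Let $f:\fC\to\pd$ lie in this fiber. One component of the coarse curve maps isomorphically to $\ell$. The others form contracted trees, each of which carries at least two markings by stability. At a point $x\in\ell\cap D$, the equation of $D$ has a simple zero on $\ell$, but it is a unit times a square on $\fC$. So the main component is twisted over $x$. That point is a marking or the root of a contracted tree, and in either case some twisted marking maps to $x$. There are $\delta$ such points and $\delta$ twisted markings. Hence all the markings have distinct images, and there is no contracted tree.

In a local coordinate $z$ at a twisted point, $f^*u^2$ is a unit times $z^2$, so $f^*u$ is a unit times $z$. Thus $f$ is an isomorphism onto the smooth twisted curve $\pi^{-1}(\ell)$. The fiber therefore has $\delta!$ points, one for each ordering of $\ell\cap D$, and they have no nontrivial automorphisms.

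The normal bundle of $\pi^{-1}(\ell)$ is $\pi^*\sO_\ell(1)$, whose space of sections is $H^0(\ell,\sO(1))$. A first order deformation of $f$ within the fiber gives a section vanishing at $p_1$ and $p_2$. Such a section is zero, so the embedded curve does not move. The markings do not move either, since two are held at $p_1,p_2$ and the rest stay in the reduced scheme $\ell\cap D$. So the differential of $e$ is injective at $f$, and the tangent space to $\eK$ has dimension at most $4$.

The tangent and obstruction spaces differ in dimension by $4$, so the obstruction space is zero. Near the fiber, then, $\eK$ is smooth of dimension $4$, the map $e$ is \'etale, and the virtual class is the fundamental class \cite[\S 5]{BF}. Since $e$ is proper, it pushes the virtual class forward to $\delta!\,[\bP^2\times\bP^2]$.
\end{proof}

\section{The big quantum product}
\label{sec:quantum}

\subsection{Preliminaries}

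Let $y_0,\ldots,y_4$ be the coordinates dual to our basis, and let $\partial_i=\partial/\partial y_i$. By (ii) and Lemma \ref{deg0}, the genus $0$ potential is $\Phi=\Psi+\sum_{d\ge1}q^d\Gamma_d$, where
\begin{align*}
\Psi&=\tfrac12y_0^2y_2+\tfrac12y_0y_1^2+\tfrac12y_0y_3y_4+\tfrac{\delta}{4}y_1y_3^2+\tfrac{\lambda}{6}y_3^3y_4,\\
\Gamma_d&=\sum_{a,b,c\ge0}I_d(a,b,c)\,e^{dy_1}\frac{y_2^a\,y_3^b\,y_4^c}{a!\,b!\,c!}.
\end{align*}
Write $\Phi_{ijk}=\partial_i\partial_j\partial_k\Phi$, and likewise for $\Psi$. Associativity of the big quantum product \cite[Theorem 6.2.1]{AGV} says that
$$\sum_{e,f=0}^4\Phi_{ije}\,g^{ef}\,\Phi_{fkl}=\sum_{e,f=0}^4\Phi_{ike}\,g^{ef}\,\Phi_{fjl}.$$
We call this the relation $(ijkl)$. Classes in $H^1(D)$ do not enter these sums, because an invariant with exactly one odd insertion vanishes.

\subsection{Simplifications}

Let $V_{ij}=\sum_{e,f}\Psi_{ije}g^{ef}\partial_f$. Then $V_{12}=V_{14}=V_{22}=V_{44}=0$, and
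\begin{align*}
V_{11}&=\partial_2, & V_{33}&=\tfrac{\delta}{2}\partial_1+2\lambda(y_3\partial_3+y_4\partial_4),\\
V_{13}&=\delta\partial_4, & V_{34}&=\tfrac12\partial_2+2\lambda y_3\partial_4.
\end{align*}
Fix $d\ge1$ and $\vec n=(a,b,c)$. The relation $(ijkl)$ says that the coefficient of $e^{dy_1}y_2^ay_3^by_4^c/(a!\,b!\,c!)$ in
$$(V_{ij}\partial_k\partial_l+V_{kl}\partial_i\partial_j-V_{ik}\partial_j\partial_l-V_{jl}\partial_i\partial_k)\,\Gamma_d$$
is equal to the finite sum
\begin{multline*}
R_d^{ijkl}(\vec n):=\sum\binom{\vec n}{\vec r}g^{ef}\Big[I_{d_1}(T_iT_kT_eT^{\vec r})\,I_{d_2}(T_jT_lT_fT^{\vec s})\\
-I_{d_1}(T_iT_jT_eT^{\vec r})\,I_{d_2}(T_kT_lT_fT^{\vec s})\Big].
\end{multline*}
The sum runs over $e$ and $f$, over $\vec r+\vec s=\vec n$, and over $d_1+d_2=d$ with $d_1,d_2\ge1$. The symbol $\binom{\vec n}{\vec r}$ is the product of the three binomial coefficients. Thus $R_d^{ijkl}$ involves only invariants of positive degree less than $d$, and $R_1^{ijkl}=0$.

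On these coefficients, $\partial_1$, $y_3\partial_3$ and $y_4\partial_4$ act as multiplication by $d$, $b$ and $c$. So our three relations read
\begin{align}
R_d^{1122}(a,b,c)={}&I_d(a+3,b,c),\label{eq:1122}\\
R_d^{1133}(a,b,c)={}&I_d(a+1,b+2,c)-2d\delta\,I_d(a,b+1,c+1)\label{eq:1133}\\
&+\tfrac12d^2\big(d\delta+4\lambda(b+c)\big)I_d(a,b,c),\notag\\
R_d^{1134}(a,b,c)={}&I_d(a+1,b+1,c+1)-d\delta\,I_d(a,b,c+2)\label{eq:1134}\\
&+\tfrac12d^2\big(I_d(a+1,b,c)+4\lambda b\,I_d(a,b-1,c+1)\big).\notag
\end{align}

Take $d=1$ and $(a,b,c)=(2,\delta,0)$ in \eqref{eq:1133}. The invariants $I_1(3,\delta+2,0)$ and $I_1(2,\delta+1,1)$ vanish, since in each case the three points can be chosen not to lie on a line. What remains is $\frac12\delta(1+4\lambda)\,\delta!=0$. Therefore
$$\lambda=-\tfrac14,$$
and all invariants of degree $0$ are known.

\subsection{Recursions}

Solving \eqref{eq:1134} for its second term gives, for $c\ge2$,
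\begin{multline}\label{rec2}
d\delta\,I_d(a,b,c)=I_d(a+1,b+1,c-1)-R_d^{1134}(a,b,c-2)\\
+\tfrac12d^2\big(I_d(a+1,b,c-2)-b\,I_d(a,b-1,c-1)\big).
\end{multline}
Next take \eqref{eq:1133} at $(a,b,1)$ and subtract twice \eqref{eq:1134} at $(a,b+1,0)$. The terms in $I_d(a,b+1,2)$ cancel, and $I_d(a,b,1)$ is left with the coefficient $\frac12d^2(d\delta-b-1)+d^2(b+1)$. This gives
\begin{multline}\label{rec1}
\tfrac12d^2(d\delta+b+1)\,I_d(a,b,1)=d^2I_d(a+1,b+1,0)+I_d(a+1,b+2,1)\\
+R_d^{1133}(a,b,1)-2R_d^{1134}(a,b+1,0).
\end{multline}
Finally, \eqref{eq:1133} at $(a,b,0)$ is
\begin{multline}\label{rec0}
\tfrac12d^2(d\delta-b)\,I_d(a,b,0)=2d\delta\,I_d(a,b+1,1)-I_d(a+1,b+2,0)\\
+R_d^{1133}(a,b,0).
\end{multline}

Together with (ii), Lemma \ref{deg0} and the value of $\lambda$, the following algorithm determines every genus $0$ invariant of $\pd$.

\begin{algorithm}\label{alg}
Given $d\ge1$ and $a,b,c\ge0$, find $I_d(a,b,c)$ by the first rule that applies.
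\begin{enumerate}
\item If \eqref{eq:dim} fails, the value is $0$.
\item If $(d,a,b,c)=(1,2,\delta,0)$, the value is $\delta!$.
\item If $c\ge2$, use \eqref{rec2}.
\item If $a\ge3$, the value is $R_d^{1122}(a-3,b,c)$.
\item Use \eqref{rec1} if $c=1$, and \eqref{rec0} if $c=0$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Justification]
Every rule is an identity proved above. The leading coefficients of \eqref{rec2} and \eqref{rec1} are positive. When \eqref{rec0} is used, we have $a\le2$, and \eqref{eq:dim} gives $d\delta-b=2(3d-1-a)$. This vanishes only for $d=1$ and $a=2$, which is the case taken by rule 2.

For termination, we may assume by induction on $d$ that the numbers $R_d^{ijkl}$ are known. Rule 3 calls only degree $d$ invariants with smaller $c$, so it is enough to treat $c\le1$. Rule 4 settles those with $2a+c\ge6$. By \eqref{eq:dim}, at most one unknown remains for each value $2a+c=5,4,\ldots,0$. Rules 2 and 5 find them in this order, since \eqref{rec1} and \eqref{rec0} call only degree $d$ invariants with $c\le1$ and a larger value of $2a+c$.
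\end{proof}

\subsection{Comparison with Cadman's algorithm}

The reconstruction is now complete. We add a derivation of the particular initial values and recursions of \cite[\S 5.5]{Ca2}.

In degree $1$, the algorithm gives $I_1(2,\delta+1,1)=0$ and $I_1(2,\delta,0)=\delta!$. As long as the middle entry is nonnegative, it continues with
\begin{align*}
I_1(1,\delta-1,1)&=(\delta-1)!, & I_1(1,\delta-2,0)&=\delta!,\\
I_1(0,\delta-3,1)&=(\delta+1)(\delta-2)!, & I_1(0,\delta-4,0)&=\tfrac12\delta(\delta+3)(\delta-2)!.
\end{align*}
The first of these four numbers is Cadman's second initial value. As a check, the last one divided by the $(\delta-4)!$ orderings of the markings is Pl\"ucker's number $\frac12\delta(\delta-2)(\delta^2-9)$ of bitangents to $D$.

Cadman's four recursions are, up to constant factors and with the sums $R_d^{ijkl}$ written out, \eqref{eq:1122}, \eqref{eq:1133}, and the following two, for $c\ge2$ and $c\ge3$ respectively. They are read off from the $V_{ij}$ as before.
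\begin{gather*}
\tfrac12(d\delta+b-c+2)\,I_d(a,b,c)=I_d(a+1,b+1,c-1)+R_d^{3344}(a,b,c-2),\\
\delta\,I_d(a,b,c)=\tfrac{d}{2}\big(I_d(a+1,b,c-2)-b\,I_d(a,b-1,c-1)\big)+R_d^{1344}(a,b,c-3).
\end{gather*}
After \eqref{eq:dim} and the two initial values, his algorithm uses $(1122)$ if $a\ge3$. For $a\le2$ and $c\ge2$ it uses $(3344)$, unless $c=d\delta+b+2$. In that case $c\ge3$, and it uses $(1344)$. For $a\le2$ and $c\le1$ it solves \eqref{eq:1133} for $I_d(a,b,c)$. The coefficient of this term is $d^2(3d-1-a-c)$ by \eqref{eq:dim}, and in this range it vanishes only at the two initial values. Every call within degree $d$ starts from $a\le2$, and either raises $a$, or keeps $a$ and lowers $|c-2|$. So that algorithm also terminates with the correct value.

\begin{thebibliography}{CDW}

\bibitem[AGV]{AGV}
{\sc D. Abramovich, T. Graber, and A. Vistoli},
Gromov-Witten theory of Deligne-Mumford stacks,
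{\sl Amer.\ J.\ Math.\ }130 (2008) 1337--1398.

\bibitem[AV]{AV}
{\sc D. Abramovich and A. Vistoli},
Compactifying the space of stable maps,
{\sl J.\ Amer.\ Math.\ Soc.\ }15 (2002) 27--75.

\bibitem[BF]{BF}
{\sc K. Behrend and B. Fantechi},
The intrinsic normal cone,
{\sl Invent.\ Math.\ }128 (1997) 45--88.

\bibitem[Ca1]{Ca1}
{\sc C. Cadman},
Using stacks to impose tangency conditions on curves,
{\sl Amer.\ J.\ Math.\ }129 (2007) 405--427.

\bibitem[Ca2]{Ca2}
{\sc C. Cadman},
Gromov-Witten invariants of $\bP^2$-stacks,
{\sl Compositio Math.\ }143 (2007) 495--514.
References are to the version arXiv:math/0505012.

\bibitem[CC]{CC}
{\sc C. Cadman and L. Chen},
Enumeration of rational plane curves tangent to a smooth cubic,
arXiv:math/0701406.

\bibitem[CDW]{CDW}
{\sc B. Chen, C.-Y. Du, and R. Wang},
Orbifold Gromov-Witten theory of weighted blowups,
arXiv:2009.06144.

\bibitem[FTY]{FTY}
{\sc H. Fan, H.-H. Tseng, and F. You},
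Mirror theorems for root stacks and relative pairs,
arXiv:1811.10807.

\bibitem[KM]{KM}
{\sc M. Kontsevich and Y. Manin},
Gromov-Witten classes, quantum cohomology, and enumerative geometry,
{\sl Comm.\ Math.\ Phys.\ }164 (1994) 525--562.

\bibitem[Ro]{Ro}
{\sc M. A. Rose},
A reconstruction theorem for genus zero Gromov-Witten invariants of stacks,
arXiv:math/0605776.

\bibitem[TY]{TY}
{\sc H.-H. Tseng and F. You},
On orbifold Gromov-Witten theory in codimension one,
arXiv:1509.02624.

\end{thebibliography}
\end{document}
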